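\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}
\usepackage{float}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{emp}{Example}

\newcommand{\CR}{\mathit{CR}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A short proof of the lattice theorem for the crawler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the exchange of indivisible objects among agents with single-peaked preferences.
\citet{kurashita2026} proves that, when agents report strategically to the crawler of \citet{bade2019}, weak Pareto dominance orders the Nash equilibrium allocations as a complete lattice, with the truthful allocation at the top and the endowment at the bottom.
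We give a short proof.
The true peaks determine a priority order for each object, and one counting invariant of the crawler shows that the equilibrium allocations are exactly the stable allocations for these priorities.
The lattice is therefore a lattice of stable matchings.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A group of agents, each owning one object, wish to trade without using money.
The objects lie on a line, as do appointments in a day or offices along a corridor.
Preferences are \emph{single-peaked}: an agent has a favorite object, and likes objects less as they move away from it in either direction.

A \emph{rule} turns reported preferences into an allocation.
The classical rule is \emph{top trading cycles (TTC)} \citep{shapley1974}.
For single-peaked preferences, \citet{bade2019} proposes an alternative, the \emph{crawler}.
It scans the agents from left to right until it meets one who does not want to move further right.
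That agent leaves with their favorite remaining object, the others close ranks, and the scan starts again.

Both rules are \emph{efficient}, \emph{individually rational}, and \emph{strategy-proof}, but their direct revelation games behave differently.
\citet{kurashita2026} shows that the crawler's Nash equilibrium allocations always form a complete lattice under weak Pareto dominance, running from the endowment up to the truthful allocation, and that this can fail for TTC.
The proof, which is the only one we know, takes ten lemmas and two propositions.
It finds a formula for the winner when two agents ask for the same object, derives from it the set of agents who can obtain each object, and compares these sets across pairs of equilibria through a series of case distinctions.

We prove the same theorem (Theorem~\ref{thm:lattice}), including the agent-by-agent description of joins and meets, by a shorter route.
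Give each object a priority order as follows: its owner comes first, and each listed agent passes the turn to the nearest unlisted agent on the side of the object where their own peak lies.
We show that \emph{the equilibrium allocations are precisely the stable allocations for these priorities} (Proposition~\ref{prop:stable}).
The only analysis of the algorithm that this requires is a single counting invariant (Lemma~\ref{lem:interval}), which serves for both directions.
Because the priorities do not depend on the equilibrium, the comparison of two equilibria reduces to Conway's lattice argument for stable matchings \citep[see][]{knuth1976}, which we reproduce in a few lines.

Several ingredients come from earlier work.
From \citet{kurashita2026} we take the reduction to profiles in which all agents rank their assignments first, the test of such a profile by letting a second agent ask for an object, and the use of \emph{efficiency} to identify the top of the lattice.
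Lemma~6 of that paper, by which the agents who can obtain an object form an interval, is the starting point for our priorities.
We prove everything that we use from that paper.
Equilibrium outcomes have been related to stable matchings for \emph{given} priorities in school choice, notably by \citet{ergin2006} and \citet{haeringer2009}.
\citet{ekici2026} obtain a lattice of fair allocations by building priorities from preferences, which is the same general device applied to a different question.
An earlier lattice theorem for Nash equilibria is due to \citet{bochet2020}, for the division problem of \citet{sprumont1991}.
To our knowledge, the priorities defined here and Proposition~\ref{prop:stable} are new.

Section~\ref{sec:preliminaries} sets up the model and the priorities, Section~\ref{sec:result} presents the results, and Section~\ref{sec:conclusion} notes two consequences.
All proofs appear in the appendix.

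\section{Preliminaries}\label{sec:preliminaries}

\subsection{Model}

The agents are $N=\{1,\ldots,n\}$.
We number the objects $O=\{1,\ldots,n\}$ from left to right and name each agent after the object they own, so the endowment is $\omega=(1,\ldots,n)$.

A preference $R_i$ is a linear order on $O$, with strict part $P_i$ and best object, or \textbf{peak}, $p(R_i)$.
It is \textbf{single-peaked} if $o\mathbin{P_i}o'$ whenever $o'<o\le p(R_i)$ or $p(R_i)\le o<o'$.
We write $\mathcal{R}$ for the set of these preferences.
Single-peakedness will be used through the following immediate consequence:
\begin{equation}\label{eq:side}
\text{if } o'\mathbin{P_i}o, \text{ then $o'$ and $p(R_i)$ are both below $o$ or both above $o$.}
\end{equation}
An \textbf{allocation} is a vector $x\in O^n$ in which every object occurs once.
The agent $i$ with $x_i=o$ is the \textbf{recipient} of $o$.

\subsection{Lattice structure}

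Let $R^0\in\mathcal{R}^n$ be the profile of true preferences.
Write $x\succeq y$, and say that $x$ \textbf{weakly Pareto dominates} $y$, when $x_i\mathbin{R_i^0}y_i$ for all $i\in N$.
A set of allocations is a \textbf{complete lattice} if every subset has a least upper bound (join) and a greatest lower bound (meet) within the set, with respect to $\succeq$.

For allocations $x$ and $y$, the vector $x\vee y\in O^n$ gives each agent $i$ the better of $x_i$ and $y_i$ according to $R_i^0$, and $x\wedge y\in O^n$ gives the worse.
In general these vectors are not allocations.

\subsection{The crawler and its properties}

Given reports $R\in\mathcal{R}^n$, the \textbf{crawler} computes an allocation $\CR(R)$ by repeating the following step $n$ times.
\begin{enumerate}
\item Arrange the remaining agents and the remaining objects in increasing order. The $t$-th agent \textbf{holds} the $t$-th object.
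\item Select the smallest agent whose favorite remaining object is weakly below the object they hold. (The largest remaining agent always qualifies.)
\item Give the selected agent their favorite remaining object, and remove both.
\end{enumerate}
The crawler is often described by letting the agents who are jumped over shift one object to the right.
This shift preserves the order of the agents, so it produces exactly the holdings in item~1; compare \citet{tamurahosseini2022}.

We use three published properties of the crawler.
The first two are due to \citet{bade2019} and the third to \citet{tamura2022}.
They hold for all $R\in\mathcal{R}^n$, $i\in N$, and $R_i'\in\mathcal{R}$.

\paragraph{Efficiency:} If an allocation $x$ satisfies $x_j\mathbin{R_j}\CR_j(R)$ for all $j\in N$, then $x=\CR(R)$.

\paragraph{Strategy-proofness:} $\CR_i(R)\mathbin{R_i}\CR_i(R_i',R_{-i})$.

\paragraph{Non-bossiness:} If $\CR_i(R_i',R_{-i})=\CR_i(R)$, then $\CR(R_i',R_{-i})=\CR(R)$.

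\medskip
The original proof relies on these properties too.
They do not by themselves yield a lattice: TTC has all three \citep[see][]{papai2000}, and the theorem fails for TTC \citep[Example~2]{kurashita2026}.

\subsection{The direct revelation game and Nash equilibrium}

In the crawler's direct revelation game, each agent submits an element of $\mathcal{R}$ and evaluates the outcome by their true preference.
Reports $R$ are a (pure) \textbf{Nash equilibrium} if $\CR_i(R)\mathbin{R_i^0}\CR_i(R_i',R_{-i})$ for all $i\in N$ and $R_i'\in\mathcal{R}$.
The set of \textbf{equilibrium allocations} is
\[
\E(R^0)=\{\CR(R)\colon R\text{ is a Nash equilibrium}\}.
\]

\subsection{Priorities and stability}\label{subsec:priorities}

Fix an object $o$.
Say that agent $i$ \textbf{points left} if $p(R_i^0)<o$, and \textbf{points right} otherwise.
The \textbf{priority order} of $o$ is the list of agents built as follows.
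\begin{enumerate}
\item List agent $o$, the owner, first.
\item Suppose that the agents listed so far form the interval $\{a,\ldots,b\}$. If the agent listed last points left, list $a-1$ next. If that agent points right, list $b+1$ next.
\item When item~2 calls for $0$ or $n+1$, the construction \textbf{halts}, and any unlisted agents are appended in increasing order.
\end{enumerate}

Agent $i$ \textbf{claims} $o$ at an allocation $x$ if $o\mathbin{R_i^0}x_i$.
In particular, the recipient of $o$ claims it.
The allocation is \textbf{stable} if each object goes to the claimant who comes first in its priority order.
Equivalently, no agent prefers to their own assignment an object whose recipient has lower priority for it.
This is stability in the sense of \citet{gale1962}.

\section{Result}\label{sec:result}

An example shows how the priorities work.

\begin{emp}[\textit{Priorities and stable allocations}]\label{emp:priorities}
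Take $n=4$. The true preferences and the resulting priority orders are
\[
\begin{array}{ll@{\qquad\qquad}ll}
R_1^0\colon & 3,\ 2,\ 4,\ 1 & \text{object }1\colon & 1,\ 2,\ 3,\ 4\\
R_2^0\colon & 4,\ 3,\ 2,\ 1 & \text{object }2\colon & 2,\ 3,\ 1,\ 4\\
R_3^0\colon & 1,\ 2,\ 3,\ 4 & \text{object }3\colon & 3,\ 2,\ 4,\ 1\\
R_4^0\colon & 2,\ 3,\ 1,\ 4 & \text{object }4\colon & 4,\ 3,\ 2,\ 1.
\end{array}
\]
For object~2, for instance, the owner points right to agent~3, who points left to agent~1, who points right to agent~4.
Stability forces object~1 to go to agent~1 or~3, and object~4 to agent~2 or~4.
Of the eight allocations that do so, $(3,2,1,4)$ fails because agent~2 claims object~3, and $(1,4,3,2)$ fails because agent~3 claims object~2.
The other six are stable and are ordered as in Figure~\ref{fig:lattice}.

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1cm,y=1.1cm]
\node (a) at (0,0) {$\omega=(1,2,3,4)$};
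\node (b) at (0,1) {$(1,3,2,4)$};
\node (c) at (-2.2,2) {$(2,3,1,4)$};
\node (d) at (2.2,2) {$(1,4,2,3)$};
\node (e) at (0,3) {$(2,4,1,3)$};
\node (f) at (0,4) {$\CR(R^0)=(3,4,1,2)$};
\draw (a)--(b);
\draw (b)--(c);
\draw (b)--(d);
\draw (c)--(e);
\draw (d)--(e);
\draw (e)--(f);
\end{tikzpicture}
\caption{The stable allocations of Example~\ref{emp:priorities} under $\succeq$.}
\label{fig:lattice}
\end{figure}
\end{emp}

These six allocations are also the equilibrium allocations, as an instance of the following characterization.

\begin{prop}\label{prop:stable}
For every $R^0\in\mathcal{R}^n$, an allocation belongs to $\E(R^0)$ if and only if it is stable for the priorities of Section~\ref{subsec:priorities}.
\end{prop}

The lattice theorem follows from it.

\begin{thm}[\citealp{kurashita2026}]\label{thm:lattice}
For every $R^0\in\mathcal{R}^n$, the set $\E(R^0)$ is a complete lattice under weak Pareto dominance.
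The join and meet of $x,y\in\E(R^0)$ are $x\vee y$ and $x\wedge y$.
The greatest element is $\CR(R^0)$, and the least element is $\omega$.
\end{thm}

\section{Concluding remarks}\label{sec:conclusion}

The crawler's equilibrium allocations form a lattice because they are the stable matchings of a marriage market that can be read off the true preferences.
This has two further consequences.

First, one can decide whether an allocation arises in equilibrium without running the crawler: it suffices to find the first claimant of each object.
Second, agent-proposing deferred acceptance selects the stable allocation that is best for all agents \citep{gale1962}.
The crawler thus coincides with deferred acceptance run on the priorities that the reported peaks generate.

\appendix
\section*{Appendix: Proofs}

Fix $R^0\in\mathcal{R}^n$.
For each agent $i$ and object $o$, choose a preference $R_i^o\in\mathcal{R}$ with peak $o$.
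For an allocation $x$, put $R^x=(R_i^{x_i})_{i\in N}$.
\emph{Efficiency} gives $\CR(R^x)=x$.

The first lemma is the reduction in \citet[Lemma~3]{kurashita2026}, with the same short argument.

\begin{lem}\label{lem:reduction}
If $x\in\E(R^0)$, then $R^x$ is a Nash equilibrium.
\end{lem}

\begin{proof}
Take an equilibrium $R$ with $\CR(R)=x$ and an agent $i$.
Replace $R_i$ by $R_i^0$.
Agent $i$ does not gain, since $R$ is an equilibrium, and does not lose, by \emph{strategy-proofness}.
So $i$ keeps $x_i$.
Next replace $R_\ell$ by $R_\ell^{x_\ell}$ for one $\ell\ne i$ after another.
Each time $\ell$ keeps $x_\ell$, by \emph{strategy-proofness} at $R_\ell^{x_\ell}$.
By \emph{non-bossiness}, none of these replacements changes the allocation.
Hence $\CR(R_i^0,R^x_{-i})=x$, and \emph{strategy-proofness} at $R_i^0$ shows that $i$ can obtain nothing better than $x_i$ against $R^x_{-i}$.
\end{proof}

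The second lemma gives a condition under which an interval of agents secures an object, whatever the other agents report.

\begin{lem}\label{lem:interval}
Let $R\in\mathcal{R}^n$, $o\in O$, and $J=\{a,\ldots,b\}\subseteq N$.
Suppose that $p(R_c)=o$ for some $c\in J$, and that exactly $o-a$ agents $i\in J$ have $p(R_i)<o$.
Then $\CR(R)$ gives $o$ to a member of $J$.
\end{lem}

\begin{proof}
Let $A=\{1,\ldots,a-1\}\cup\{i\in J\colon p(R_i)<o\}$.
Since $\#A=o-1$, the equality
\begin{equation}\label{eq:invariant}
\#\{\text{remaining agents in }A\}=\#\{\text{remaining objects below }o\}
\end{equation}
holds at the start.
Consider a step at which $o$ remains and both sides of \eqref{eq:invariant} equal $t$, so that $o$ is the $(t+1)$-th remaining object.
It suffices to show that this step either gives $o$ to a member of $J$, or leaves $o$ unassigned and preserves \eqref{eq:invariant}.

Agent $c$ remains, since $c$ would have taken $o$ if selected earlier.
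Thus $t+1$ agents of $A\cup\{c\}$ remain, and the largest of them, $m$, holds an object weakly above $o$.
As $m\ge c\ge a$, we have $m\in J$ and $p(R_m)\le o$.
By \eqref{eq:side}, the favorite remaining object of $m$ is weakly below $o$.
So $m$ qualifies for selection, and the selected agent $i$ satisfies $i\le m\le b$.

If $i<a$, then $i$ and all smaller agents belong to $A$.
Hence $i$ holds one of the first $t$ remaining objects, and takes an object below $o$.
Both sides of \eqref{eq:invariant} fall by one.

If $i\in J$, then $i$ takes either $o$ or an object that $R_i$ ranks above $o$.
In the second case, by \eqref{eq:side}, that object is below $o$ exactly when $i\in A$.
Both sides of \eqref{eq:invariant} fall by one, or neither changes.
\end{proof}

The priority orders are designed to produce such intervals.

\begin{lem}\label{lem:priority}
Let $x$ be an allocation and $o$ an object.
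Let $c$ be the first claimant of $o$ at $x$, and let $J$ consist of $c$ and the agents who precede $c$ in the priority order of $o$.
If $R\in\mathcal{R}^n$ satisfies $p(R_c)=o$ and $p(R_i)=x_i$ for all $i\in J\setminus\{c\}$, then $\CR(R)$ gives $o$ to a member of $J$.
\end{lem}

\begin{proof}
Each $i\in J\setminus\{c\}$ has $x_i\mathbin{P_i^0}o$.
By \eqref{eq:side}, $x_i<o$ if $i$ points left, and $x_i>o$ if $i$ points right.
Since $x$ is an allocation, at most $o-1$ of these agents point left and at most $n-o$ point right.
The construction of the priority order halts only when $o$ listed agents point left or $n-o+1$ point right, so $c$ is listed before it halts.

Therefore $J$ is an interval $\{a,\ldots,b\}$, grown from $\{o\}$ by one extension for each member of $J\setminus\{c\}$, in the direction in which that member points.
Exactly $o-a$ of them thus point left, and these are the members of $J$ with $p(R_i)<o$.
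Lemma~\ref{lem:interval} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Suppose that $x$ is stable, and let $o\mathbin{P_i^0}x_i$.
Take $c$ and $J$ as in Lemma~\ref{lem:priority}.
Stability gives $x_c=o$.
Agent $i$ is a claimant other than $c$, so $i\notin J$.
Lemma~\ref{lem:priority} then applies to $(R_i',R^x_{-i})$ for every $R_i'\in\mathcal{R}$, and shows that $i$ cannot obtain $o$.
Hence $R^x$ is a Nash equilibrium, and $x=\CR(R^x)\in\E(R^0)$.

Suppose that $x$ is not stable.
Choose an object $o$ whose recipient $j$ differs from its first claimant $c$, and take $J$ as in Lemma~\ref{lem:priority}.
Then $o\mathbin{P_c^0}x_c$, and $j\notin J$ because $j$ is a claimant other than $c$.
At $(R_c^o,R^x_{-c})$, agents $c$ and $j$ have peak $o$, while the other peaks are distinct from each other and from $o$.
Until $o$ is assigned, every selected agent therefore takes their reported peak, so $o$ goes to $c$ or $j$.
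By Lemma~\ref{lem:priority}, it goes to $c$.
Thus $c$ has a profitable deviation from $R^x$, and $x\notin\E(R^0)$ by Lemma~\ref{lem:reduction}.
\end{proof}

The next statement holds for arbitrary priority orders.
It is Conway's theorem \citep[see][]{knuth1976}, and we include a proof for completeness.

\begin{prop}\label{prop:conway}
If $x$ and $y$ are stable allocations, then so are $x\vee y$ and $x\wedge y$.
\end{prop}

\begin{proof}
Fix $o$, and let $j$ and $k$ be its recipients under $x$ and $y$.
By symmetry, assume that $j$ equals or precedes $k$ in the priority order of $o$.
Stability of $y$ gives $y_j\mathbin{R_j^0}o=x_j$, so $x\wedge y$ gives $o$ to $j$.
Since $o$ was arbitrary, every object occurs in $x\wedge y$, which is therefore an allocation.
Each object occurs twice among the entries of $x$ and $y$, hence twice among those of $x\wedge y$ and $x\vee y$.
So $x\vee y$ is an allocation too, and it gives $o$ to $j$ or $k$.

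An agent who claims $o$ at $x\wedge y$ claims it at $x$ or at $y$, and so does not precede $j$.
An agent who claims $o$ at $x\vee y$ claims it at both, and so precedes neither $j$ nor $k$.
Both allocations are thus stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
\mbox{}\\
\textbf{Lattice structure.}
By Propositions~\ref{prop:stable} and~\ref{prop:conway}, $\E(R^0)$ is closed under $\vee$ and $\wedge$.
Since $\succeq$ compares allocations agent by agent, these operations are the join and the meet.

\medskip
\noindent\textbf{Least element.}
Every owner comes first in the priority order of their own object.
Hence $\omega$ is stable, and at a stable allocation no agent strictly prefers their endowment to their assignment.
By Proposition~\ref{prop:stable}, $\omega$ is the least element of $\E(R^0)$.

\medskip
\noindent\textbf{Greatest element.}
\emph{Strategy-proofness} gives $\CR(R^0)\in\E(R^0)$.
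For $x\in\E(R^0)$, the allocation $\CR(R^0)\vee x$ weakly Pareto dominates $\CR(R^0)$, so it equals $\CR(R^0)$ by \emph{efficiency}.
That is, $\CR(R^0)\succeq x$.

\medskip
\noindent\textbf{Completeness.}
The lattice is finite and nonempty, hence complete.
\end{proof}

\end{document}
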